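\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The sharp Gaussian structure of a perturbed KPZ]{The sharp Gaussian structure of the KPZ equation with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

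\begin{abstract}
Consider the KPZ equation on a circle with a time-independent potential $V$. Gu and Komorowski showed for $V\in C^2$ that the invariant measure has a density with respect to the Brownian bridge, which lies in $L^p$ if $\|V\|_{L^2}$ is small in terms of $p$. We prove that for every $V\in H^{-1}$, Dirac potentials included, the invariant measure is equivalent to the bridge, and that the density and its reciprocal lie in every $L^p$, $p<\infty$. The class $H^{-1}$ is sharp. For mean-zero $V\in C^2$ we determine the density up to bounded factors, and find that its $L^p$ norm is of order $p^{(\max V)/2}$. We also show that smallness of $\|V\|_{L^2}$ does not give bounds uniform in the length of the circle. The main proof combines a time-shifted Girsanov transformation with Gaussian concentration.
\end{abstract}
\maketitle

\section{Introduction}

\textbf{Main result.} This paper concerns the equation
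\begin{equation}\label{e.kpz}
\partial_th=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\xi+V
\end{equation}
on the unit circle $\bT$, where $\xi$ is a spacetime white noise and $V=V(x)$ is deterministic. For $V=0$ the law $\nu$ of the Brownian bridge is invariant for $h(t,\cdot)-h(t,0)$, see \cite{BG,FQ}. For $V\in C^2$, Gu and Komorowski \cite[Theorems 2.1 and 2.3]{GK26} proved that there is a unique invariant measure $\nu_V$, that it has a density $F_V=d\nu_V/d\nu$ of finite entropy, and that $F_V\in L^p(\nu)$ if $\|V\|_{L^2}<C/p$. They left open whether absolute continuity holds for $V=\delta$, and they asked for $L^p$ bounds that are uniform in the length of the circle.

We prove the following; precise statements are in Section~\ref{s.results}.

(i) For every $V\in H^{-1}(\bT)$ the measures $\nu_V$ and $\nu$ are equivalent, and $F_V^{\pm1}\in L^p(\nu)$ for all $p<\infty$. No smallness is needed, and every multiple of $\delta$ is allowed. The density at time $t$ converges exponentially fast in every $L^p$, uniformly in the initial condition.

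(ii) The class $H^{-1}$ is sharp. Among all Schr\"odinger operators with a continuous positive ground state, those with potential outside $H^{-1}$ produce laws that are singular with respect to $\nu$.

(iii) For mean-zero $V\in C^2$ the density equals an explicit functional up to bounded factors, and $\|F_V\|_{L^p}\asymp p^{(\max V)/2}$. Thus $p=\infty$ fails unless $V=0$.

(iv) There are potentials with arbitrarily small $L^2$ norm for which the relative entropy diverges with the length of the circle.

The potentials in (iv) decay slowly, and we do not decide whether uniform bounds hold for small compactly supported $V$. The constants in (i) depend on $V$ and not only on its norm.

\bigskip
\textbf{Related works.} The closest work is \cite{GK26}. Its method is an energy estimate for the Fokker--Planck equation, in which $V$ enters as a Cameron--Martin shift of the noise, and so it needs $V\in L^2$ at least. For such bounded drifts, high integrability of the density is in line with older results on Wiener space \cite{Hino}. We borrow from \cite{GK26} the time reversal formula used for (iii).

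Our main tool is a version of the time-shifted Girsanov method of Mattingly and Suidan \cite{MS}. It was applied to singular Burgers equations in \cite{MRS}, and extended to the comparison of two nonlinear equations in \cite{CHT}. Those papers establish equivalence of laws. To obtain moments we use Borell's inequality \cite{Bor} in the manner of Friz and Oberhauser \cite{FO}, together with a partition of time adapted to a Cameron--Martin shift, an idea of Cass, Litterer and Lyons \cite{CLL}. Estimates for the Green's function normalized by the heat kernel are in the spirit of \cite{AJRS}.

\bigskip
\textbf{Our approach.} Let $P_r$ be the heat semigroup. If $V\notin L^2$, the shift $\xi\mapsto\xi+V$ is not admissible. To compare the laws at a single time $T$, however, we may let the unperturbed equation absorb the potential with a delay. After a delay $r$ the potential has been smoothed to roughly $P_rV$. Taking $r$ comparable to the time that remains, we expect the total cost
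\[
\int_0^\infty\|P_rV\|_{L^2}^2\,dr=\|V\|_{H^{-1}}^2 .
\]
The actual smoothing is done by the random polymer measure, so the control $k$ is random, and $L^p$ bounds require exponential moments of $\|k\|^2$. We obtain them from the estimate
\[
\|k(\xi+g)\|\le C\|V\|_{H^{-1}}(C_T+\|g\|),
\]
valid for all shifts $g$ when $\xi$ lies in an event of probability $1/2$. This handles potentials that are small in $H^{-1}$. A general potential is the sum of a small one and a smooth one, and the smooth part is an admissible shift.

\bigskip
\textbf{Outline of the paper.} Section~\ref{s.prelim} contains the setup and the statements. Section~\ref{s.green} estimates the fundamental solution, and Section~\ref{s.control} constructs the control. The four theorems are proved in Sections~\ref{s.main}--\ref{s.long}. The concentration lemma is in the appendix.

\section{Preliminaries and the statements of the main results}\label{s.prelim}

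\subsection{Stochastic heat equation}
Let $W$ be a cylindrical Wiener process on $L^2(\bT)$, defined on $(\Omega,\mathcal F,\PP)$, and let $\xi=\partial_tW$. For $V\in H^{-1}(\bT)$, the form $\frac12\|f'\|_{L^2}^2-\la V,f^2\ra$ on $H^1(\bT)$ defines a self-adjoint operator $\frac12\Delta+V$. Its semigroup is $P^V_t$ and its heat kernel is $G^V_t(x,z)$. We drop the superscript when $V=0$. Adding a constant to $V$ only shifts the height, so potentials have mean zero unless stated otherwise. We write $V=\phi'$ with $\int\phi=0$, and $\|V\|_{-1}=\|\phi\|_{L^2}$.

We interpret \eqref{e.kpz} through $h=\log Z^V$, where
\begin{equation}\label{e.she}
dZ^V=(\tfrac12\Delta+V)Z^V\,dt+Z^V\,dW .
\end{equation}
Thus $Z^V(t)=\cZ^V_{t,0}Z^V(0)$, where the fundamental solution is the chaos series
\begin{equation}\label{e.chaos}
\cZ^V_{t,s}(x,z)=\sum_{n\ge0}\int_{s<s_1<\dots<s_n<t}\int_{\bT^n}
G^V_{t-s_n}(x,y_n)\cdots G^V_{s_1-s}(y_1,z)\prod_{i=1}^nW(ds_i,dy_i).
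\end{equation}
We identify kernels with operators and write $\cZ_J^V=\cZ^V_{t,s}$ for $J=[s,t]$. Section~\ref{s.green} shows that $\cZ_J^V$ is continuous and positive, and that it is the limit of the kernels of smooth approximations of $V$.

We use the following standard facts, see \cite{Wal,BC,AKQ}. The kernels of adjacent intervals compose, and those of disjoint intervals are independent. The field $\cZ^V_{t,s}(x,z)$ has the law of $\cZ^V_{t-s,0}(z,x)$. For smooth $V$ the map $\theta\mapsto\log\cZ^{\theta V}_J(x,z)$ is convex, by H\"older's inequality in the Feynman--Kac formula for a mollified noise.

Given a bounded deterministic $g(t,x)$, a hat over a functional of the noise means that it is evaluated at $\xi+g$. This shift adds the potential $g$ to \eqref{e.she}, so
\begin{equation}\label{e.duh}
\hZ^V_{t,s}=\sum_{n\ge0}\int_{s<s_1<\dots<s_n<t}\cZ^V_{t,s_n}\,g(s_n)\,\cZ^V_{s_n,s_{n-1}}\cdots g(s_1)\,\cZ^V_{s_1,s}\,ds_1\cdots ds_n .
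\end{equation}
Statements about kernels hold almost surely for fixed times. By Fubini's theorem they may be used under time integrals.

\subsection{Some notation}
Let $\cX=\{h\in C(\bT):h(0)=0\}$, and put $[f]=\log f-\log f(0)$ for $f>0$. Let $\cP^V_t(h,\cdot)$ be the law of $[\cZ^V_{t,0}e^h]$. This is a Markov semigroup on $\cX$. We write $B$ for a Brownian bridge and $\nu$ for its law, so that $\nu\cP_t=\nu$. The oscillation of $h$ is $\osc h=\max h-\min h$.

The norm of $L^2(J\times\bT)$ is $\|\cdot\|_J$, and $\|\cdot\|=\|\cdot\|_{[0,T]}$. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$. In Sections~\ref{s.green} and~\ref{s.control}, constants are universal unless they carry a subscript showing their dependence.

\subsection{Main results}\label{s.results}

\begin{theorem}\label{t.main}
Let $V\in H^{-1}(\bT)$. Then $(\cP^V_t)$ has a unique invariant probability measure $\nu_V$, and the following hold for every $p\in[1,\infty)$.
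\begin{itemize}
\item[(i)] $\nu_V$ is equivalent to $\nu$, and both $F_V=d\nu_V/d\nu$ and $1/F_V$ belong to $L^p(\nu)$.
\item[(ii)] For $t>0$ and $h\in\cX$, the law $\cP_t^V(h,\cdot)$ has a density $F_{t,h}$ with respect to $\nu$. For every $t_0>0$,
\[
\sup_{t\ge t_0,\ h\in\cX}\big(\|F_{t,h}\|_{L^p(\nu)}+\|1/F_{t,h}\|_{L^p(\nu)}\big)<\infty .
\]
\item[(iii)] There are $C,c>0$, depending on $V$ and $p$, such that $\|F_{t,h}-F_V\|_{L^p(\nu)}\le Ce^{-ct}$ for all $t\ge1$ and $h\in\cX$.
\end{itemize}
\end{theorem}

Outside $H^{-1}$ the operator $\frac12\Delta+V$ needs renormalization, and it is convenient to specify it by its ground state. For $\beta\in C(\bT)$, let $-H_\beta$ be the self-adjoint operator on $L^2(\bT)$ with form
\[
f\mapsto\tfrac12\int_\bT e^{2\beta}\,|(e^{-\beta}f)'|^2dx,\qquad e^{-\beta}f\in H^1(\bT).
\]
If $\beta\in H^1$, expanding the square gives $H_\beta=\frac12\Delta+V_\beta$ with $V_\beta=-\frac12(\beta''+\beta'^2)\in H^{-1}$. Conversely, every $V\in H^{-1}$ has this form up to a constant, with $e^\beta$ its positive ground state. So Theorem~\ref{t.main} covers exactly the case $\beta\in H^1$.

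\begin{theorem}\label{t.sing}
Let $\beta\in C(\bT)\setminus H^1(\bT)$. There is a Borel set $\mathcal C\subset C(\bT)$, invariant under multiplication by positive constants, with the following properties. Almost surely $e^B\in\mathcal C$. For every $t>0$ and every continuous initial condition, the solution of $dZ=H_\beta Z\,dt+Z\,dW$ almost surely satisfies $Z(t)\notin\mathcal C$. In particular, every invariant measure on $\cX$ is singular with respect to $\nu$.
\end{theorem}

An example is $\beta=\sum_{n\ge1}4^{-n}\sin(2\pi4^nx)$. The potentials of its partial sums, with their means removed, converge in $H^s$ for every $s<-1$.

\begin{theorem}\label{t.point}
Let $V\in C^2(\bT)$ have mean zero. With constants depending only on $V$, for $\nu$-a.e.\ $h$,
\begin{equation}\label{e.point}
F_V(h)\asymp e^{\Lambda(h)},\qquad \Lambda(h):=\int_0^1\big\la V'',\log P_se^{-h}\big\ra\,ds,
\end{equation}
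and
\begin{equation}\label{e.poly}
C^{-1}(1+\osc h)^{\min V}\le F_V(h)\le C(1+\osc h)^{\max V}.
\end{equation}
Moreover, uniformly in $p\in[1,\infty)$,
\begin{equation}\label{e.norms}
\|F_V\|_{L^p(\nu)}\asymp p^{(\max V)/2},\qquad \|1/F_V\|_{L^p(\nu)}\asymp p^{-(\min V)/2}.
\end{equation}
\end{theorem}

The last result concerns the circle $\R/\ell\mathbb Z$, with $\nu$ the law of the bridge of length $\ell$. For fixed $\eps>0$ put
\[
V_\ell(x)=\eps\Big(1+\frac{\ell^2}{\pi^2}\sin^2\frac{\pi x}{\ell}\Big)^{-3/10}.
\]
This smooth potential satisfies $V_\ell(x)\asymp\eps(1+|x|)^{-3/5}$ for $|x|\le\ell/2$. Hence $\|V_\ell\|_{L^2}\le C\eps$ for all $\ell$, and subtracting the mean only lowers the norm.

\begin{theorem}\label{t.long}
For every $\eps>0$, the relative entropy of $\nu_{V_\ell}$ with respect to $\nu$ tends to infinity as $\ell\to\infty$. Hence so does $\|F_{V_\ell}\|_{L^p(\nu)}$ for every $p>1$.
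\end{theorem}

\section{Estimates of the fundamental solution}\label{s.green}

\subsection{The heat kernel with a potential}
For $r\le1$ we have $G_r\le Cr^{-1/2}$ and $|\partial_x\log G_r|\le C/r$. Let $\bE_{x,z}$ be the expectation for a Brownian bridge $X$ on $\bT$ of duration $r$ between $z$ and $x$. Conditioning on the winding number shows that the density $b(s,\cdot)$ of $X_s$ satisfies
\begin{equation}\label{e.b}
b(s,y)\le C\Big(\frac{s(r-s)}r\Big)^{-1/2},\qquad\text{hence}\qquad\int_0^r\!\!\int_\bT b^2\le Cr^{1/2}.
\end{equation}

\begin{lemma}\label{l.det}
There is $c_0>0$ such that, if $r\le1$ and $\|U_1\|_{-1},\|U_2\|_{-1}\le c_0r^{-1/4}$, then
\[
\sup_{x,z}\big|\log G_r^{U_1}(x,z)-\log G_r^{U_2}(x,z)\big|\le Cr^{1/4}\|U_1-U_2\|_{-1}.
\]
\end{lemma}

\begin{proof}
For smooth $U$ we have $G^U_r/G_r=\bE_{x,z}e^A$ with $A=\int_0^rU(X_s)ds$. We claim that $\bE_{x,z}e^A\le C$ when $\|U\|_{-1}\le2c_0r^{-1/4}$.

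Condition on the winding number. By Cauchy--Schwarz and time reversal it suffices to bound the mean of $\exp(2\int_0^{r/2}U(X_s)ds)$. On $[0,r/2]$ the bridge has density at most $\sqrt2$ with respect to a Brownian motion with some constant drift $v$, so we may take $X$ to be that process. Put
\[
\Phi(s,y)=\int_0^{r/2-s}P_\tau U(y+v\tau)\,d\tau .
\]
Since $\|P_\tau U\|_\infty\le C\tau^{-3/4}\|U\|_{-1}$, we have $\|\Phi\|_\infty\le Cc_0$. Fourier series give $\|\partial_y\Phi(s)\|_{L^2}\le2\|U\|_{-1}$, whatever the value of $v$. By It\^o's formula,
\[
\int_0^{r/2}U(X_s)ds=\Phi(0,X_0)+M,\qquad \la M\ra=\int_0^{r/2}|\partial_y\Phi(s,X_s)|^2ds,
\]
where $M$ is the final value of a martingale. From any starting time and point, the expected remaining increase of $\la M\ra$ is at most $Cr^{1/2}\|U\|_{-1}^2\le Cc_0^2$. For small $c_0$, Khasminskii's lemma gives $\bE e^{8\la M\ra}\le2$. Since $\bE e^{2M}\le(\bE e^{8\la M\ra})^{1/2}$, the claim follows.

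Jensen's inequality gives $\bE_{x,z}e^A\ge1/\bE_{x,z}e^{-A}$. So the convex function $U\mapsto\log(G_r^U/G_r)$ is bounded on the ball of radius $2c_0r^{-1/4}$. It is therefore $Cr^{1/4}$-Lipschitz on the ball of half that radius. The estimate extends to $H^{-1}$, because convergence of potentials in $H^{-1}$ implies convergence of the forms and of the semigroups.
\end{proof}

\subsection{The random kernel}
Let $b_n$ be the joint density of the bridge at times $0=s_0<s_1<\dots<s_n<s_{n+1}=r$. Successive conditioning and \eqref{e.b} give $b_n\le C^nr^{1/2}\prod_{i=0}^n(s_{i+1}-s_i)^{-1/2}$. The integral of this bound over the times is at most $C^nr^{n/2}/\Gamma(\frac{n+1}2)$. Write $\mathcal I_n$ for the iterated integral in \eqref{e.chaos}. If functions $\gamma_n$ satisfy $\int_{\bT^n}\gamma_n^2b_n\le C^n\sigma^2$ for all choices of the times, hypercontractivity then yields
\begin{equation}\label{e.hyp}
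\Big\|\sum_{n\ge1}\mathcal I_n(\gamma_nb_n)\Big\|_{L^m(\Omega)}\le C_mr^{1/4}\sigma,\qquad 2\le m<\infty .
\end{equation}

\begin{lemma}\label{l.rand}
If $r\le1$ and $\|U\|_{-1}\le c_0r^{-1/4}$, then $R_r=\cZ^U_{r,0}/G_r^U$ has a continuous version on $\bT^2$, and for all $m<\infty$
\[
\big\|\sup_{x,z}|R_r(x,z)-1|\big\|_{L^m(\Omega)}\le C_mr^{3/16}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l.det} the chaos kernels of $R_r$ are at most $C^nb_n$. So \eqref{e.hyp} gives $\|R_r(x,z)-1\|_{L^m}\le C_mr^{1/4}$. Next,
\[
R_r(x,z)=1+\int_0^r\!\!\int_\bT b^U_{x}(s,y)R_s(y,z)\,W(ds,dy),
\]
where $b_x^U(s,y)=G^U_{r-s}(x,y)G^U_s(y,z)/G^U_r(x,z)$ satisfies \eqref{e.b}.

Let $\tau=|x-x'|^{1/2}$, and suppose that $\tau\le r/2$. For $t\in[\tau,r]$ write $G^U_t=G_\tau^UG^U_{t-\tau}$. Lemma~\ref{l.det} and the bound on $\partial_x\log G_\tau$ give
\[
|\log G^U_t(x,y)-\log G^U_t(x',y)|\le C(\tau/r)^{1/4}+C|x-x'|/\tau\le C(\tau/r)^{1/4}.
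\]
Use this for $s\le r-\tau$, and use \eqref{e.b} for $s>r-\tau$. We get $\iint|b^U_x-b^U_{x'}|^2\le C\tau^{1/2}$. By the Burkholder inequality,
\[
\|R_r(x,z)-R_r(x',z)\|_{L^m}\le C_m\min(r^{1/4},|x-x'|^{1/8})\le C_mr^{3/16}|x-x'|^{1/32}.
\]
This also holds when $\tau>r/2$, by the pointwise bound. The same estimate holds in $z$ by symmetry. Kolmogorov's criterion completes the proof.
\end{proof}

Let $V\in H^{-1}$ and split an interval $J$ into $N$ equal parts. By Lemma~\ref{l.rand}, all $N$ kernels are positive with probability tending to one as $N\to\infty$. Hence $\cZ_J^V$ is almost surely positive and continuous. If $V_n\to V$ in $H^{-1}$, Lemma~\ref{l.det} and the semigroup property give $G_s^{V_n}/G_s^V\to1$ uniformly for bounded $s$. By \eqref{e.chaos}, $\cZ_J^{V_n}f(x)\to\cZ_J^Vf(x)$ in $L^2(\Omega)$ for all $f\in C(\bT)$ and $x\in\bT$.

\subsection{Shifts of the noise}\label{s.shift}
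A \emph{dyadic number} is a number $2^{-j}$ with $j\ge0$ an integer. Fix a dyadic $T$ and a smooth $V$ with $0<\eps:=\|V\|_{-1}\le c_0/2$. For dyadic $r\le T$ put $m_r=c_0\eps^{-1}r^{-1/4}\ge2$. Let $\Omega_*$ be the event that
\[
\sup_{x,z}|\log(\cZ_J^U/G^U_{|J|})|\le|J|^{1/8}
\]
for all dyadic $r\le T$, all $U\in\{0,\pm m_rV\}$, and all dyadic intervals $J\subset[0,T]$ with $|J|\le r$. By Lemma~\ref{l.rand}, each of these conditions fails with probability at most $C|J|^2$. Summing gives $\PP(\Omega_*^c)\le CT$. From now on $T\le T_0$, with $T_0$ universal and so small that $\PP(\Omega_*)\ge3/4$.

Apart from two arbitrarily short end pieces, any interval is a union of dyadic intervals with at most two of each length. The error from the end pieces tends to zero in probability, by Lemma~\ref{l.rand}. Composing kernels and using Lemma~\ref{l.det}, we find that almost surely on $\Omega_*$
\begin{equation}\label{e.good}
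\cZ^U_J\asymp G_{|J|}\qquad\text{for }J\subset[0,T],\ |J|\le r,\ U\in\{0,\pm m_rV\}.
\end{equation}

\begin{lemma}\label{l.shift}
There is $c_1>0$ with the following property. Let $g$ be bounded, let $r\le T$ be dyadic, and let $J\subset[0,T]$ be an interval with $|J|\le r$. Almost surely on $\Omega_*$, uniformly in $(x,z)$:
\begin{itemize}
\item[(a)] If $r^{1/4}\|g\|_J\le c_1$, then $\hZ_J\asymp\hZ^V_J\asymp G_{|J|}$ and
\[
\big|(\hZ^V_J-\hZ_J)-(\cZ_J^V-\cZ_J)\big|\le C\eps r^{1/2}\|g\|_J\,G_{|J|}.
\]
\item[(b)] In all cases,
\[
|\log(\hZ_J/G_{|J|})|\le C(1+r^{1/3}\|g\|_J^{4/3}),\qquad
|\log(\hZ^V_J/\hZ_J)|\le C\eps(r^{1/4}+r^{1/2}\|g\|_J).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $J'\subset J$, convexity and \eqref{e.good} give
\begin{equation}\label{e.cvx}
|\log(\cZ^V_{J'}/\cZ_{J'})|\le m_r^{-1}\max_\pm|\log(\cZ^{\pm m_rV}_{J'}/\cZ_{J'})|\le C\eps r^{1/4}.
\end{equation}
By \eqref{e.b}, $\iint|g|\,b\le Cr^{1/4}\|g\|_J$ for a bridge on any subinterval of $J$. Iterating this bound, the $n$-th term of \eqref{e.duh} is at most $C(Cr^{1/4}\|g\|_J)^nG_{|J|}$, for either potential $0$ or $V$. Replace the $n+1$ factors one at a time and use \eqref{e.cvx}. The difference of the two $n$-th terms is then at most $C(n+1)\eps r^{1/4}$ times the same bound. Summing over $n\ge1$ proves (a) for small $c_1$. It also shows that $|\log(\hZ_J^V/\hZ_J)|\le C\eps r^{1/4}$ in this case.

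(b) Let $N\ge1$ be the least power of two with $N^{-3/4}r^{1/4}\|g\|_J\le c_1$. Cut $J$ into at most $2N$ intervals $J'$ with $|J'|\le r/N$ and $\|g\|_{J'}^2\le\|g\|_J^2/N$. Part (a) applies to each of them, with $r/N$ in place of $r$. Composing the kernels bounds the two logarithms by $CN$ and by $CN\eps(r/N)^{1/4}$, respectively.
\end{proof}

The statements that do not involve $V$ use only the conditions with $U=0$ in $\Omega_*$.

\section{The time-shifted control}\label{s.control}

\subsection{Interpolation and change of measure}
Let $a<a'$, and let $f>0$ and $D$ be continuous functions determined by the noise before time $a$. For $t\in[a,a']$ put
\begin{equation}\label{e.interp}
\theta(t)=\frac{t-a}{a'-a},\qquad Y(t)=\cZ_{t,a}\big(fe^{\theta(t)D}\big),\qquad
k(t)=\frac{\cZ_{t,a}\big(Dfe^{\theta(t)D}\big)}{(a'-a)\,Y(t)} .
\end{equation}
Write $fe^{\theta(t)D}=f+\int_a^t\theta'Dfe^{\theta(s)D}ds$ and use the stochastic Fubini theorem. This shows that $Y$ is a continuous mild solution of
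\begin{equation}\label{e.Y}
dY=\tfrac12\Delta Y\,dt+Y(dW+k\,dt).
\end{equation}
Since $\cZ_{t,a}$ is positive,
\begin{equation}\label{e.crude}
\|k\|^2_{[a,a']}\le\|D\|_\infty^2/(a'-a).
\end{equation}

For $\kappa>1$ and $K\ge1$, write $\mu\approx_{\kappa,K}\mu'$ if
\[
\int\varphi\,d\mu\le K\|\varphi\|_{L^\kappa(\mu')}\quad\text{and}\quad\int\varphi\,d\mu'\le K\|\varphi\|_{L^\kappa(\mu)}
\]
for all bounded measurable $\varphi\ge0$. With $p=\kappa/(\kappa-1)$, this says that each of the two probability measures has a density of $L^p$ norm at most $K$ with respect to the other. The relation is preserved by measurable maps and, by Jensen's inequality, by mixtures. When two such relations are chained, the exponents $\kappa$ multiply and so do the constants.

Suppose that $k$ is predictable and $\EE e^{2p^2\|k\|^2}\le K$. Put
\[
\mathcal E=\exp\Big(-\int_0^T\la k,dW\ra-\tfrac12\|k\|^2\Big),\qquad\widetilde\PP=\mathcal E\,\PP .
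\]
Cauchy--Schwarz gives $\EE\,\mathcal E^\alpha\le(\EE e^{(2\alpha^2-\alpha)\|k\|^2})^{1/2}$. Taking $\alpha=p$ and $\alpha=1-p$, we obtain
\begin{equation}\label{e.girs}
\widetilde\PP\approx_{\kappa,K}\PP .
\end{equation}
By Girsanov's theorem and pathwise uniqueness, a solution of \eqref{e.Y} has under $\widetilde\PP$ the law of the solution of \eqref{e.she} with $V=0$.

\subsection{A bound on compression}
The next lemma lets us make estimates that are uniform in the state of the process.

\begin{lemma}\label{l.comp}
Let $f>0$ be continuous and $1$-periodic, and let $t>0$. Let $x$ be uniform on $[0,1]$. Given $x$, let $w\in\R$ have density proportional to $e^{-(x-w)^2/2t}f(w)$. For $\lambda\in[0,\frac12]$, the law of $(1-\lambda)x+\lambda w$ modulo $1$ has density at most $2$.
\end{lemma}

\begin{proof}
The conditional laws of $w$ have monotone likelihood ratio in $x$. So their quantile function $q(x,u)$ is nondecreasing in $x$. Also $q(x+1,u)=q(x,u)+1$. For each $u$, the map $x\mapsto(1-\lambda)x+\lambda q(x,u)$ therefore has slope at least $\frac12$ and commutes with unit translations. It sends the uniform measure on $\bT$ to a measure of density at most $2$. Now average over $u$.
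\end{proof}

The bound persists if an independent Gaussian variable is added.

\subsection{Absorbing a small potential}
Let $V$, $\eps$ and $T$ be as in Section~\ref{s.shift}. Fix $h\in\cX$ and let $Z^V(t)=\cZ^V_{t,0}e^h$. For $n\ge1$ put $r_n=2^{-n}T$, $t_n=T-r_n$ and $I_n=[t_{n-1},t_n]$, with $t_0=0$. Define
\[
Y_n=\cZ_{I_n}Z^V(t_{n-1}),\qquad D_n=\log\big(Z^V(t_n)/Y_n\big).
\]
On $I_1$ let $Y(t)=\cZ_{t,0}e^h$ and $k=0$. On $I_{n+1}$ define $Y$ and $k$ by \eqref{e.interp} with $f=Y_n$ and $D=D_n$. Then $Y(t_n)=Y_n$ from both sides, so $Y$ solves \eqref{e.Y} on $[0,T)$. By Lemmas~\ref{l.det} and~\ref{l.rand}, $\|D_n\|_\infty\to0$ in probability. Hence
\begin{equation}\label{e.end}
Y(t_n)\to Z^V(T)\quad\text{in $C(\bT)$, in probability.}
\end{equation}

\begin{proposition}\label{p.key}
There is an event of probability at least $1/2$ on which, for each bounded $g$, almost surely
\[
\|\hat k\|\le C\eps\,(T^{-1/4}+\|g\|).
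\]
\end{proposition}

\begin{proof}
We work on $\Omega_*$ and write $r=r_n$. For $n\ge2$ let $I_n^*=I_{n-1}\cup I_n\cup I_{n+1}$. Call $n$ \emph{regular} if $n\ge2$ and $(2r)^{1/4}\|g\|_{I_n^*}\le c_1$.

\emph{Step 1: irregular indices.} By \eqref{e.crude} and Lemma~\ref{l.shift}(b),
\[
\|\hat k\|^2_{I_{n+1}}\le C\eps^2(r^{-1/2}+\|g\|_{I_n}^2).
\]
If $n\ge2$ is irregular, then $r^{-1/2}\le C\|g\|_{I_n^*}^2$. So the irregular indices contribute at most $C\eps^2(T^{-1/2}+\|g\|^2)$ to $\|\hat k\|^2$.

\emph{Step 2: reduction for regular indices.} Let $n$ be regular. Put $f=\widehat{Z^V}(t_{n-2})$ and $f_s=P_sf$. By Lemma~\ref{l.shift}(a),
\[
\widehat{Z^V}(t_{n-1})\asymp f_{2r},\qquad \hat Y_n\asymp\widehat{Z^V}(t_n)\asymp f_{3r}.
\]
Define
\[
\cD=\frac{\hZ^V_{I_n}-\hZ_{I_n}}{G_r},\qquad
\pi(x,dz)=\frac{G_r(x,z)f_{2r}(z)}{f_{3r}(x)}\,dz,\qquad\Pi(dx,dz)=dx\,\pi(x,dz).
\]
Then $|\hat D_n|\le C$ and $|\hat D_n(x)|\le C\int|\cD(x,z)|\,\pi(x,dz)$. For $a\in(0,r/2]$, Lemma~\ref{l.shift}(a) also gives
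\[
|\hat k(t_n+a)|\le\frac Cr\,\frac{P_a(|\hat D_n|f_{3r})}{f_{3r+a}} .
\]
At the point $x$, the last fraction is the mean of $|\hat D_n|$ at time $a$ along a Brownian bridge of duration $3r+a$ from $x$ to $w$. Here $w$ is as in Lemma~\ref{l.comp} with $t=3r+a$. That lemma and Jensen's inequality give $\|\hat k(t_n+a)\|_{L^2}\le Cr^{-1}\|\hat D_n\|_{L^2}$. Hence
\begin{equation}\label{e.red}
\|\hat k\|_{I_{n+1}}^2\le Cr^{-1}\int\cD^2\,d\Pi .
\end{equation}
Similarly, $\Pi$ is the joint law modulo $1$ of $x$ and the position $\tilde z\in\R$ at time $r$ of a bridge of duration $3r$ from $x$ to $w$, where now $t=3r$. In particular $\Pi\le Cr^{-1/2}dx\,dz$.

Let $A=\int_0^rV(X_s)ds$, and split $\cD=\cD_1+\cD_2+\cD_3$ with
\[
\cD_1=\frac{G_r^V}{G_r}-1=\bE_{x,z}(e^A-1),\qquad \cD_2=\frac{\cZ^V_{I_n}-\cZ_{I_n}}{G_r}-\cD_1 .
\]
Lemma~\ref{l.shift}(a) gives
\begin{equation}\label{e.D3}
|\cD_3|\le C\eps r^{1/2}\|g\|_{I_n}.
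\end{equation}

\emph{Step 3: the variance of $A$.} Put
\[
\sigma^2(x,z)=\bE_{x,z}(e^A-e^{-A})^2=(G_r^{2V}+G_r^{-2V})/G_r-2 .
\]
We claim that
\begin{equation}\label{e.sigma}
\sigma^2\le C\eps^2r^{1/2},\qquad\int\sigma^2d\Pi\le C\eps^2r .
\end{equation}
The first bound follows from Lemma~\ref{l.det} and $|\sinh A|\le\frac2{m_r}|\sinh(m_rA/2)|$.

For the second, let $v_\pm(s)=P_s^{\pm2V}f_{2r}/f_{2r+s}$ for $s\le r$. Lemma~\ref{l.det} gives $0<v_\pm\le C$. With $u=(\log f_{2r+s})'$,
\[
\partial_sv_\pm=\tfrac12v_\pm''+uv_\pm'\pm2Vv_\pm,\qquad v_\pm(0)=1 .
\]
The function $\log f_t(x)+x^2/2t$ is convex on $\R$, so $u'\ge-1/(2r)$. This is the Li--Yau inequality. Since $V=\phi'$, each $v=v_\pm$ satisfies
\begin{align*}
\frac d{ds}\|v-1\|_{L^2}^2&=-\|v'\|^2_{L^2}-\int u'(v-1)^2\mp4\int\phi\,(2v-1)v'\\
&\le-\tfrac12\|v'\|_{L^2}^2+\tfrac1{2r}\|v-1\|_{L^2}^2+C\eps^2 .
\end{align*}
Gronwall's inequality yields $\int_0^r\|v_\pm'\|_{L^2}^2ds\le C\eps^2r$. The function $y=v_++v_--2$ is nonnegative by the Feynman--Kac formula, and
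\[
\frac d{ds}\int y=-\int u'y-2\int\phi\,(v_+-v_-)'\le\frac1{2r}\int y+2\eps\|v_+'-v_-'\|_{L^2}.
\]
Hence $\int\sigma^2d\Pi=\int y(r,x)dx\le C\eps^2r$, which proves \eqref{e.sigma}.

\emph{Step 4: the deterministic term.} Since $0\le e^A-1-A\le(e^A-e^{-A})^2$, we have $|\cD_1|\le|\bE_{x,z}A|+\sigma^2$. Under $\Pi$, the quantity $\bE_{x,z}A$ is the conditional expectation, given $(x,z)$, of
\[
\int_0^r\big(P_{s(r-s)/r}V\big)\big(x+\tfrac sr(\tilde z-x)\big)\,ds .
\]
The point $x+\frac sr(\tilde z-x)$ equals $(1-\lambda)x+\lambda w$ plus an independent Gaussian, with $\lambda=s/3r$. By Lemma~\ref{l.comp} and Minkowski's inequality,
\[
\|\bE_{x,z}A\|_{L^2(\Pi)}\le\sqrt2\int_0^r\|P_{s(r-s)/r}V\|_{L^2}ds\le C\int_0^r\|P_sV\|_{L^2}ds .
\]
Cauchy--Schwarz and \eqref{e.sigma} now give
\begin{equation}\label{e.D1}
\int\cD_1^2\,d\Pi\le Cr^{1/2}\int_0^rs^{1/2}\|P_sV\|_{L^2}^2ds+C\eps^4r^{3/2}.
\end{equation}

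\emph{Step 5: the stochastic term.} The chaos kernels of $\cD_2$ are $\gamma_jb_j$, $j\ge1$, where $\gamma_j$ is the conditional mean of $e^A-1$ given $j$ positions of the bridge. Since $|e^A-1|\le|e^A-e^{-A}|$, \eqref{e.hyp} gives $\|\cD_2(x,z)\|_{L^8(\Omega)}\le Cr^{1/4}\sigma(x,z)$. Thus
\[
K_n:=r^{-1/2}\|\cD_2/\sigma\|^2_{L^8(\bT^2)}\quad\text{satisfies}\quad\EE K_n\le C .
\]
The variable $K_n$ depends on neither $g$ nor $f$. By H\"older's inequality, the bound on the density of $\Pi$, and \eqref{e.sigma},
\begin{equation}\label{e.D2}
\begin{aligned}
\int\cD_2^2\,d\Pi&\le\Big(\int(\cD_2/\sigma)^8d\Pi\Big)^{1/4}\Big(\int\sigma^{8/3}d\Pi\Big)^{3/4}\\
&\le Cr^{3/8}K_n\cdot\eps^2r^{7/8}=C\eps^2r^{5/4}K_n .
\end{aligned}
\end{equation}

\emph{Step 6: summation.} By Markov's inequality, $\sum_nr_n^{1/4}K_n\le C$ with probability at least $3/4$. Intersect this event with $\Omega_*$, and insert \eqref{e.D3}, \eqref{e.D1} and \eqref{e.D2} into \eqref{e.red}. Since $\sum_{r_n\ge s}r_n^{-1/2}\le Cs^{-1/2}$, the regular indices contribute at most
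\[
C\int_0^\infty\|P_sV\|_{L^2}^2ds+C\eps^2(1+\|g\|^2)\le C\eps^2(1+\|g\|^2).
\]
Together with Step 1, this proves the proposition.
\end{proof}

\begin{proposition}\label{p.small}
For every $\kappa>1$ there is $\eps_\kappa>0$ such that, for all dyadic $T\le T_0$, all smooth $V$ with $\|V\|_{-1}\le\eps_\kappa$, and all $h\in\cX$,
\[
\cP_T^V(h,\cdot)\approx_{\kappa,K}\cP_T(h,\cdot),\qquad K=K(T).
\]
\end{proposition}

\begin{proof}
Proposition~\ref{p.key} and Lemma~\ref{l.conc} give $\EE\exp(\|k\|^2/C\eps^2)\le K(T)$. So \eqref{e.girs} holds once $\eps$ is small in terms of $\kappa$. By \eqref{e.end}, the law of $[Z^V(T)]$ under $\widetilde\PP$ is $\cP_T(h,\cdot)$. Under $\PP$ it is $\cP_T^V(h,\cdot)$.
\end{proof}

\subsection{Changing the initial condition}

\begin{proposition}\label{p.forget}
For every $\kappa>1$ and dyadic $T\le T_0$ there is $K=K(\kappa,T)$ such that $\cP_T(h,\cdot)\approx_{\kappa,K}\nu$ for all $h\in\cX$.
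\end{proposition}

\begin{proof}
Let $h,h'\in\cX$ and $a=T/2$. On $[0,a]$ take $Y(t)=\cZ_{t,0}e^{h'}$ and $k=0$. On $[a,T]$ use \eqref{e.interp} with $f=Y(a)$ and $D=[\cZ_{a,0}e^h]-[f]$. Then $[Y(T)]=[\cZ_{T,0}e^h]$.

Given $g$, choose a power of two $N\asymp1+\|g\|^{2/3}$ and cut $[0,a]$ into $N$ equal intervals. One of them, $J$, satisfies $\|g\|_J^2\le\|g\|^2/N$. Use Lemma~\ref{l.shift}(b) and $|\partial_x\log G_{|J|}|\le C/|J|$. On $\Omega_*$, at the right end of $J$, the logarithms of both shifted solutions have oscillation at most
\[
C_T\big(N+N^{-1}\|g\|^{4/3}\big)\le C_T(1+\|g\|^{2/3}).
\]
Applying a positive kernel to two functions does not increase the oscillation of the logarithm of their ratio. Since $\hat D(0)=0$, \eqref{e.crude} gives
\[
\|\hat k\|\le C_T(1+\|g\|^{2/3})\le\delta\,(C_{T,\delta}+\|g\|)\qquad\text{for every }\delta>0 .
\]
By Lemma~\ref{l.conc}, $\|k\|^2$ has all exponential moments, uniformly in $h$ and $h'$. So \eqref{e.girs} gives $\cP_T(h,\cdot)\approx_{\kappa,K}\cP_T(h',\cdot)$. Average over $h'$ with respect to $\nu$.
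\end{proof}

\section{The proof of Theorem~\ref{t.main}}\label{s.main}

Fix $\kappa>1$ and $t_0>0$, and choose a dyadic $T\le\min(t_0,T_0)$. Write $V=V_0+U$ with $V_0$ smooth and $\|U\|_{-1}<\eps_\kappa$. Take smooth $U_n\to U$ in $H^{-1}$ with $\|U_n\|_{-1}\le\eps_\kappa$.

The potential $V_0+U_n$ is obtained from $U_n$ by the shift $\xi\mapsto\xi+V_0$, so \eqref{e.girs} with a deterministic control compares the two laws at time $T$. Chain this comparison with Propositions~\ref{p.small} and~\ref{p.forget}. We obtain
\[
\cP_T^{V_0+U_n}(h,\cdot)\approx_{\kappa^3,K}\nu,
\]
with $K$ independent of $n$ and $h$.

By the remarks after Lemma~\ref{l.rand}, the finite-dimensional distributions converge as $n\to\infty$. So the two inequalities that define the relation pass to the limit when $\varphi$ is a bounded continuous function of finitely many coordinates. By density they hold for all bounded measurable $\varphi\ge0$. For $t\ge T$, the law $\cP_t^V(h,\cdot)$ is a mixture of the laws $\cP_T^V(h',\cdot)$. Therefore
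\begin{equation}\label{e.final}
\cP_t^V(h,\cdot)\approx_{\kappa^3,K}\nu,\qquad t\ge t_0,\ h\in\cX .
\end{equation}
Since $\kappa>1$ is arbitrary, this proves (ii).

By Jensen's inequality and (ii),
\[
\int\min(F_{1,h},F_{1,h'})\,d\nu\ge\Big(\int\big(F_{1,h}^{-1}+F_{1,h'}^{-1}\big)d\nu\Big)^{-1}\ge c>0,
\]
uniformly in $h$ and $h'$. So $\cP_1^V$ is a strict contraction of the probability measures on $\cX$ in total variation. Its unique fixed point $\nu_V$ is invariant for the whole semigroup, and $\cP^V_t(h,\cdot)$ converges to it exponentially fast, uniformly in $h$. Averaging \eqref{e.final} with respect to $\nu_V$ gives (i). Interpolating between the convergence in $L^1$ and the bound in $L^{2p}$ gives (iii).\qed

\section{Singularity: the proof of Theorem~\ref{t.sing}}

Let $\beta$ be continuous. The weight $e^{2\beta}$ is bounded above and below, so Nash's inequality bounds the heat kernel of $H_\beta$ by $Ct^{-1/2}$ for $t\le1$. The usual Picard iteration then gives a mild solution $Z$, with all moments bounded on bounded time intervals.

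For a step function $a$, let $L_a(v)=\int_\bT a\,dv$. This is a finite linear combination of increments of $v$. We claim that, for $t>0$ and $2\le m<\infty$,
\begin{equation}\label{e.incr}
\big\|L_a\big(e^{-\beta}Z(t)\big)\big\|_{L^m(\Omega)}\le C\|a\|_{L^2},
\end{equation}
with $C$ independent of $a$.

Let $e_j=e^\beta v_j$, $j\ge0$, be an orthonormal eigenbasis of $-H_\beta$, with eigenvalues $\lambda_j$. Here $v_0$ is constant and $\lambda_j>0$ for $j\ge1$. The functions $e^\beta v_j'/\sqrt{2\lambda_j}$, $j\ge1$, are orthonormal. Put $\psi_s=\sum_{j\ge1}e^{-\lambda_js}L_a(v_j)e_j$. Bessel's inequality gives
\[
\int_0^\infty\|\psi_s\|_{L^2}^2ds=\sum_{j\ge1}\frac{L_a(v_j)^2}{2\lambda_j}\le\|ae^{-\beta}\|_{L^2}^2 .
\]
Since $\|\psi_s\|_{L^2}$ decreases in $s$, also $\|\psi_t\|_{L^2}^2\le t^{-1}\|ae^{-\beta}\|_{L^2}^2$. The mild equation reads
\[
L_a\big(e^{-\beta}Z(t)\big)=\la\psi_t,Z(0)\ra+\int_0^t\!\!\int_\bT\psi_{t-s}(y)Z(s,y)\,W(ds,dy).
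\]
So \eqref{e.incr} follows from the Burkholder inequality. Taking $a$ to be the indicator of an arc shows that $Z(t)$ has a continuous version.

Now let $\beta\notin H^1$. Let $a_n$ be the derivative of the piecewise linear interpolation of $\beta$ at the points $x_j=j2^{-n}$. Then $S_n:=\|a_n\|_{L^2}^2\to\infty$. Restrict $n$ to a subsequence along which $\sum1/S_n<\infty$, and define
\[
\mathcal C=\Big\{f\in C(\bT):\ \limsup_n\,S_n^{-1}L_{a_n}(e^{-\beta}f)<0\Big\}.
\]
By \eqref{e.incr}, $S_n^{-1}L_{a_n}(e^{-\beta}Z(t))\to0$ almost surely. Hence $Z(t)\notin\mathcal C$.

Next let $f=\cZ_{1,0}e^B$, with $B$ independent of the noise. Then $[f]$ has law $\nu$. Write $\Delta_j$ for the increment over $[x_j,x_{j+1}]$, and let $\tilde a_n=e^{-\beta(x_{j+1})}a_n$ on that interval. We have
\[
L_{a_n}(e^{-\beta}f)=L_{\tilde a_n}(f)+\sum_j2^nf(x_j)\,\Delta_j\beta\,\Delta_je^{-\beta}
\le L_{\tilde a_n}(f)-e^{-\max\beta}(\min f)\,S_n .
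\]
Apply \eqref{e.incr} to the equation with $\beta=0$, conditionally on $B$. It gives $L_{\tilde a_n}(f)/S_n\to0$ almost surely. Thus $f\in\mathcal C$. Since $\mathcal C$ is a cone, $e^B\in\mathcal C$ almost surely.\qed

\section{Pointwise bounds: the proof of Theorem~\ref{t.point}}

In this section constants depend on $V$. Fix a dyadic $T\le T_0$.

\subsection{The formula for the density}
We use the time reversal of the stationary unperturbed equation, see \cite[Definition 2.1, Theorem 2.4 and Section 2.3]{GP}. If $(h_s)$ is a stationary solution in $\cX$ driven by $W$, then $\tilde h_s=-h_{T-s}$ is a stationary solution driven by another cylindrical Wiener process $\widetilde W$. The two equations have the same nonlinear term. Subtracting them gives, for mean-zero $V\in C^2$,
\[
\la W(T),V\ra=\la\widetilde W(T),V\ra+\int_0^T\la\tilde h_s,V''\ra\,ds .
\]
Combine this with the Cameron--Martin formula and the invariance of $\nu_V$. For $\nu$-a.e.\ $h$ we obtain
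\begin{equation}\label{e.rev}
F_V(h)=\EE\Big[F_V(-h_T)\exp\Big(\int_0^T\la h_s,V''\ra ds+\la W(T),V\ra-\tfrac T2\|V\|_{L^2}^2\Big)\Big],
\end{equation}
where now $h_s=[\cZ_{s,0}e^{-h}]$. This is the formula of \cite[Lemma 6.1]{GK26}, applied to $F_V$.

Let $\eta_s=\sup_{x,z}|\log(\cZ_{s,0}/G_s)|$. Lemma~\ref{l.shift}(b) gives $\hat\eta_s^{3/4}\le C(1+\|g\|)$ on $\Omega_*$. By Lemma~\ref{l.conc}, $\EE\exp(c\eta_s^{3/2})\le C$ uniformly in $s\le T$. Moreover,
\[
\big|\la h_s,V''\ra-\la\log P_se^{-h},V''\ra\big|\le\|V''\|_{L^1}\,\eta_s .
\]
For $s\in[T,1]$, the oscillation of $\log P_se^{-h}$ is bounded uniformly in $h$. So \eqref{e.rev} can be written as
\[
F_V(h)=e^{\Lambda(h)}\,\EE\big[F_V(-h_T)e^{\mathcal R}\big],\qquad\text{with}\quad\EE e^{\pm2\mathcal R}\le C .
\]
The bound on $\mathcal R$ follows from Jensen's inequality in time and H\"older's inequality.

Proposition~\ref{p.forget}, the symmetry of $\nu$, and Theorem~\ref{t.main}(i) give $\EE F_V(-h_T)^{\pm2}\le C$, uniformly in $h$. By Cauchy--Schwarz, both $F_V(-h_T)e^{\mathcal R}$ and its reciprocal have bounded mean. Since $\EE X\ge1/\EE X^{-1}$ for $X>0$, this proves \eqref{e.point}.

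\subsection{The growth of the density}
The function $(\log P_se^{-h})''+1/s$ is nonnegative and has integral $1/s$. Since $V$ has mean zero,
\[
s^{-1}\min V\le\la V'',\log P_se^{-h}\ra\le s^{-1}\max V .
\]
The middle term is also at most $\|V''\|_{L^1}\osc h$ in absolute value. Use the latter bound for $s\le(1+\osc h)^{-1}$ and the former for larger $s$. This gives \eqref{e.poly}. The upper bounds in \eqref{e.norms} follow because $\osc B$ has Gaussian tails.

For the lower bounds, fix $z\in\bT$ and $\lambda\ge1$, and let $h^\lambda=-[G_{1/\lambda}(\cdot,z)]$. Let $d$ be the distance to $z$ on $\bT$. For $s\le2$,
\[
\log G_s(\cdot,z)=-\tfrac12\log s-d^2/2s+O(1),\qquad(d^2/2)''=1-\delta_{z+1/2}.
\]
Therefore
\[
\Lambda(h^\lambda)=\int_{1/\lambda}^{1+1/\lambda}\la V'',\log G_s(\cdot,z)\ra\,ds=V(z+\tfrac12)\log\lambda+O(1).
\]
On the ball $\|h-h^\lambda\|_\infty\le1$, the functional $\Lambda$ differs from this value by at most $\|V''\|_{L^1}$. Since $\|(h^\lambda)'\|_{L^2}\le C\lambda$, the Cameron--Martin formula shows that the ball has $\nu$-measure at least $e^{-C\lambda^2}$. Hence
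\[
\|F_V^{\pm1}\|_{L^p(\nu)}\ge c\,\lambda^{\pm V(z+1/2)}e^{-C\lambda^2/p}.
\]
Take $\lambda=\sqrt p$ and optimize over $z$.\qed

\section{Long circles: the proof of Theorem~\ref{t.long}}\label{s.long}

Write $V=V_\ell\ge0$, without subtracting its mean. Constants may depend on $\eps$, and ``with high probability'' refers to $\ell\to\infty$. Start both $Z$ and $Z^V$ from $e^B$. We show that by time $t=\ell^{0.99}$ the potential has raised the height at $0$ relative to the height at $\ell/2$ by much more than $\sqrt\ell$.

\subsection{Fluctuations of the unperturbed height}
Let $m_s=\EE\log Z(s,0)$. We claim that, uniformly in $s\le\ell$ and $x$,
\begin{equation}\label{e.fluct}
\|\log Z(s,x)-m_s\|_{L^2(\Omega)}\le\ell^{1/2+o(1)},\qquad m_s\ge-\ell^{1+o(1)} .
\end{equation}
Much finer estimates are known in other regimes \cite{DGK}, but a direct argument suffices here. By stationarity, $\osc\log Z(s)$ has $L^2$ norm $O(\sqrt\ell)$.

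Let $B'$ be an independent bridge, and let $\rho$ be the probability density proportional to $e^B$ or to $e^{B+B'}$. Then $\int\rho^2\le\max\rho\le e^\omega$, where $\omega$ is the largest oscillation of $\log\rho$ on an arc of length one. A union bound gives $\EE e^{j\omega}\le C_j\ell$ for every $j$, so $\EE\int\rho^2\le\ell^{o(1)}$. By It\^o's formula, the drift of $\log\int Z(s,y)dy$ has mean $-\frac12\EE\int\rho^2$ with $\rho\propto e^B$. This gives the bound on $m_s$.

Next let $Q=\log\big(\ell^{-1}\int Z(s,y)e^{B'(y)}dy\big)$. It differs from $\log Z(s,x)$ by $O(\sqrt\ell)$ in $L^2$. The Malliavin derivative of $Q$ with respect to the noise at time $\tau$ is the normalized product of $Z(\tau,\cdot)$ and the backward solution started from $e^{B'}$. These two factors are independent and stationary, so the derivative has the law of $\rho\propto e^{B+B'}$. The Gaussian Poincar\'e inequality gives $\EE\operatorname{Var}(Q\,|\,B,B')\le s\ell^{o(1)}$. Finally, $\EE[Q\,|\,B,B']$ is within $\|B\|_\infty+\|B'\|_\infty$ of a constant. This proves \eqref{e.fluct}.

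\subsection{The response to the potential}
Extend the noise and $B$ periodically to $\R$. Let $\sQ_x$ be the quenched law of the polymer $(X_s)_{s\le t}$ in $\R$ that starts at $x$, runs backwards through the environment from time $t$ to time $0$, and has terminal weight $e^B$. Its finite-dimensional distributions are normalized products of fundamental solutions, see \cite{AKQ,GK23}. By \eqref{e.duh},
\[
\Psi(x):=\log\frac{Z^V(t,x)}{Z(t,x)}=\log\sQ_x\Big[\exp\int_0^tV(X_s)ds\Big].
\]

Let $Z_\theta$ be the unperturbed solution on $\R$ with initial condition $e^{B(y)+\theta y}$. By stationarity, $\sQ_0[e^{\theta X_s}]$ has the law of $Z_\theta(s,0)/Z(s,0)$. By shear invariance of the noise, $Z_\theta(s,0)$ has the law of $e^{\theta^2s/2}Z(s,\theta s)$. So \eqref{e.fluct} gives
\[
\EE\big|\log\sQ_0[e^{\theta X_s}]\big|\le\theta^2s/2+\ell^{1/2+o(1)} .
\]
Take $\theta=\pm\ell^{-1/4}$. Jensen's inequality yields $\EE\,\sQ_0[|X_s|]\le\ell^{3/4+o(1)}$, uniformly in $s\le t$. We have $V\ge0$ everywhere and $V(y)\ge c\ell^{-0.48}$ for $|y|\le\ell^{4/5}$. Hence, with high probability,
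\begin{equation}\label{e.up}
\Psi(0)\ge\int_0^t\sQ_0[V(X_s)]\,ds\ge c\,\ell^{0.51}.
\end{equation}

Now let $x=\ell/2$ and $q=t^{-1}\int_0^t\sQ_x(|X_s-x|>\ell/4)\,ds$. Averaging over the noise gives
\[
\EE[Z(t,x)\,q\,|\,B]\le2e^{\max B}e^{-\ell^2/32t}.
\]
Since $\ell^2/t=\ell^{1.01}$, Markov's inequality and \eqref{e.fluct} show that $q\le e^{-\ell}$ with high probability. Also $V\le\eps$ everywhere, and $V(y)\le C\ell^{-3/5}$ for $|y-x|\le\ell/4$. By Jensen's inequality in time, with high probability,
\begin{equation}\label{e.down}
\Psi(\ell/2)\le\log\Big(\frac1t\int_0^t\sQ_x[e^{tV(X_s)}]\,ds\Big)\le\log\big(e^{C\ell^{0.39}}+e^{\eps t-\ell}\big)\le C\ell^{0.39}.
\end{equation}

\subsection{Conclusion}
Let $E=\{h:h(\ell/2)\le-\ell^{0.505}\}$. Then $\nu(E)\to0$. Since $[Z(t)]$ has law $\nu$, \eqref{e.up} and \eqref{e.down} give $\nu\cP^V_t(E)\to1$.

Suppose that the relative entropy is at most $H$ along a subsequence. By the Bretagnolle--Huber inequality, the measure $\mu=\nu\wedge\nu_V$ has mass at least $e^{-H}/2$. Since $\mu\cP_t^V\le\nu_V$ and $\mu\cP_t^V\le\nu\cP_t^V$,
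\[
\nu_V(E)\ge\mu\cP^V_t(E)\ge\tfrac12e^{-H}-\nu\cP_t^V(E^c)=\tfrac12e^{-H}-o(1).
\]
On the other hand, the entropy inequality gives $\nu_V(E)\le(H+\log2)/\log(1/\nu(E))\to0$. This is a contradiction. The claim about $L^p$ norms follows from $\int F\log F\,d\nu\le\frac p{p-1}\log\|F\|_{L^p(\nu)}$.\qed

\appendix
\section{Gaussian concentration}

The following is a form of the generalized Fernique theorem \cite{Bor,FO}. We include a proof because our exceptional sets depend on the shift.

\begin{lemma}\label{l.conc}
Let $\Phi\ge0$ be a measurable function of the noise on $[0,T]\times\bT$, and let $\Omega'$ be an event determined by that noise, with $\PP(\Omega')\ge1/2$. Suppose that, for each bounded $g$, we have $\Phi(\xi+g)\le L(K+\|g\|)$ almost surely on $\Omega'$. Then
\[
\EE\exp(\Phi^2/8L^2)\le Ce^{K^2/4},
\]
with $C$ universal.
\end{lemma}

\begin{proof}
Expand the noise in an orthonormal basis of bounded functions, so that $\Omega=\R^{\mathbb N}$ with the standard Gaussian measure. Let $\mathcal Q$ be the set of finite rational combinations of the basis. After removing a null set from $\Omega'$, the hypothesis holds everywhere on $\Omega'$ for all $g\in\mathcal Q$. Put
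\[
d(\omega)=\inf\{\|g\|:\ g\in\mathcal Q,\ \omega-g\in\Omega'\}.
\]
Then $\Phi\le L(K+d)$, and $d=0$ on $\Omega'$.

For $M<\infty$, the function $d_M=\min(d,M)$ satisfies $|d_M(\omega+g)-d_M(\omega)|\le\|g\|$ for all $g\in\mathcal Q$. Its conditional expectation given the first $n$ coordinates satisfies the same inequality for rational shifts of $\R^n$. By mollification, that conditional expectation agrees almost everywhere with a $1$-Lipschitz function. Gaussian concentration on $\R^n$ and martingale convergence give
\[
\EE e^{\theta(d_M-\EE d_M)}\le e^{\theta^2/2},\qquad\theta\in\R .
\]
Since $\PP(d_M=0)\ge1/2$, it follows that $\EE d_M\le\sqrt{2\log2}$. Hence $\EE e^{d_M^2/4}\le C$ uniformly in $M$. Let $M\to\infty$ and use $\Phi^2/8L^2\le(K^2+d^2)/4$.
\end{proof}

\end{document}
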